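\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Adist}{{\mathscr A}}
\newcommand{\Ddist}{{\mathscr D}}
\newcommand{\Qdist}{{\mathscr Q}}
\newcommand{\Tdist}{{\mathscr T}}
\newcommand{\sequence}{{\mathscr S}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\Zbar}{{\overline{Z}}}
\newcommand{\Wbar}{{\overline{W}}}
\newcommand{\isom}{\simeq}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Surj}{Surj}

\newtheorem{theorem}{Theorem}[section]
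\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct count in the models for Selmer groups]
{A direct count in the models for Selmer groups \\
and Shafarevich--Tate groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting congruence classes of maximal isotropic submodules of
$\Z_p^{2n}$, we give a short proof of the theorem of Bhargava, Kane,
Lenstra, Poonen, and Rains that their model for Selmer sequences has a
limit, and that in every rank $r$ their two models for
Shafarevich--Tate groups converge to Delaunay's distribution.
The count uses only linear algebra, treats all $r$ and all primes $p$
at once, and gives an exact formula for each $n$.
The result for alternating matrices follows from it by an averaging
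argument over $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Delaunay's distribution}

Fix a prime $p$; the case $p=2$ is allowed.
A finite abelian $p$-group $G$ is \defi{symplectic} if it admits a
nondegenerate alternating pairing $G \times G \to \Q_p/\Z_p$.
Such a pairing is unique up to automorphisms of $G$
(see Section~\ref{S:pairings}), and $\Sp(G)$ denotes its stabilizer.
For $r \in \Z_{\ge 0}$, put
\[
  \Ddist_r(G) \colonequals c_r \, \frac{(\#G)^{1-r}}{\#\Sp(G)},
  \qquad\text{where}\quad
  c_r \colonequals \prod_{i=r+1}^\infty (1-p^{1-2i}),
\]
and let $\Ddist_r$ vanish on groups that are not symplectic.
This is Delaunay's prediction \cite{Del01,Del07}, in the normalization
of \cite{BKLPR}, for the $p$-primary part of the Shafarevich--Tate
group of an elliptic curve of rank~$r$.
Bhargava, Kane, Lenstra, Poonen, and Rains \cite{BKLPR} derived it from
two models in linear algebra.
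The purpose of this paper is to simplify the proof of their result.

\subsection{Pairs of maximal isotropic submodules}

Let $V \colonequals \Z_p^n \times \Z_p^n$, with the quadratic form
$Q(x,y) \colonequals x^t y$.
Write $\OGr$ for the set of rank~$n$ direct summands of $V$ on which
$Q$ vanishes.
A pair $(Z,W) \in \OGr^2$ determines an exact sequence
$0 \to R \to S \to T \to 0$, in which
\[
  R \colonequals (Z \cap W) \otimes \frac{\Q_p}{\Z_p},
  \qquad
  S \colonequals \left(Z \otimes \frac{\Q_p}{\Z_p}\right)
     \cap \left(W \otimes \frac{\Q_p}{\Z_p}\right),
  \qquad
  T \colonequals S/R.
\]
In \cite{BKLPR}, the rank of $Z \cap W$ models the Mordell--Weil rank,
$S$ the $p^\infty$-Selmer group, and $T$ the $p$-primary part of the
Shafarevich--Tate group.

Let $\Qdist_{2n}$ be the distribution of the isomorphism class of the
sequence when $Z$ and $W$ are independent and uniform.
For $0 \le r \le n$, let $\Tdist_{2n,r}$ be the distribution of $T$
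when $(Z,W)$ is drawn from the locus $\rk(Z \cap W)=r$.
The measures involved are recalled in Section~\ref{S:measures}.
For $m \ge 0$, put
\[
  c_{m,r} \colonequals
  \prod_{j=1}^{m-1} \frac{1-p^{-2r-j}}{1-p^{-2r-2j}},
\]
the product being $1$ if $m \le 1$.

\begin{theorem}
\label{T:T}
Fix $r \ge 0$.
\begin{enumerate}[\upshape (a)]
\item
For $n \ge r$, the distribution $\Tdist_{2n,r}$ is a well-defined
discrete probability distribution on symplectic $p$-groups, and
\[
  \Tdist_{2n,r}(G)
  = c_{n-r,r} \, \frac{\#\Surj(\Z_p^{n-r},G)}{\#\Sp(G)} \, (\#G)^{1-n}.
\]
\item
The function $\Ddist_r$ is a probability distribution, and
$\Tdist_{2n,r} \to \Ddist_r$ as $n \to \infty$.
\end{enumerate}
\end{theorem}

Let $\sequence_{r,G}$ denote the split sequence
$0 \to (\Q_p/\Z_p)^r \to (\Q_p/\Z_p)^r \oplus G \to G \to 0$.

\begin{theorem}
\label{T:Q}
For $n \ge 1$, the distribution $\Qdist_{2n}$ is well-defined and
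discrete.
It is supported on the $\sequence_{r,G}$ with $r \in \{0,1\}$, and
gives them the masses $\frac12 \Tdist_{2n,r}(G)$.
As $n \to \infty$, it converges to the probability distribution giving
them the masses $\frac12 \Ddist_r(G)$.
\end{theorem}

Both theorems are proved in Section~\ref{S:isotropic}.

\subsection{Alternating matrices of given rank}

Write $\Alt_n$ for the $n \times n$ matrices $A$ with zero diagonal and
$A^t=-A$.
For $n-r \in 2\Z_{\ge 0}$, let $\Adist_{n,r}$ be the distribution of
$(\coker A)_{\tors}$ when $A$ is drawn from the locus $\rk A = n-r$ in
$\Alt_n(\Z_p)$.

\begin{theorem}
\label{T:A}
Fix $r \ge 0$.
Then $\Adist_{n,r} \to \Ddist_r$ as $n \to \infty$ with $n-r$ even.
\end{theorem}

The proof is in Section~\ref{S:matrices}.
Together, Theorems \ref{T:T}--\ref{T:A} contain Theorems 1.2, 1.6,
and~1.10 of \cite{BKLPR}, along with the explicit formulas in
Theorems 3.9 and~3.11 there.

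\subsection{Relation to earlier work}

The proof in \cite{BKLPR} has three stages.
Nonsingular matrices are treated first.
Singular matrices are reduced to these by a pushforward formula and an
Igusa integral.
Finally, a random $Z$ is built from a random splitting of $W$ and an
alternating matrix of random size; this stage needs the geometry of
orthogonal Grassmannians, several transitivity statements, and a tail
estimate for the size of the matrix.

We begin with the submodules instead.
In suitable coordinates, $Z$ is the graph of an alternating matrix
\emph{over $\Q_p$}, the condition $\rk(Z \cap W)=r$ says that one block
of the matrix is zero, and $T$ is read from the denominators of another
block.
The rank condition is thus linear, and the volumes we want are given by
indices of lattices.
This one computation replaces all three stages.
Apart from the definition of the measures, no result of \cite{BKLPR} or
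of the papers below is assumed.

\begin{remark}
Parts of the subject have since been approached in other ways.
Feng, Landesman, and Rains \cite[Theorem~5.13]{FLR} established a Markov
property for the isotropic model.
Fulman and Kaplan \cite{FK} expressed the cokernel distribution of a
Haar-random alternating matrix through Hall--Littlewood polynomials,
starting from the formula in \cite{BKLPR}, and Shen and Van Peski
\cite{SVP} rederived it using Hecke modules.
Nguyen and Wood \cite{NW} proved universality for alternating matrices
with independent entries.
We know of no proof of the full result, for both models and all $r$,
other than the original one.
\end{remark}

\begin{remark}
\label{R:credit}
Several of our ingredients are known.
For nonsingular matrices, the weight $(\#G)^{1-n}$ and the count of
pairings by surjections appear in \cite[\S3]{BKLPR}.
Neretin \cite[\S1]{Ner} describes the invariant measure on an orthogonal
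Grassmannian by the same weight on $\Alt_n(\Q_p)$, which is in substance
the case $r=0$ of Proposition~\ref{P:count}.
He also places it in a one-parameter family of $p$-adic Hua measures,
compatible with deleting a row and a column; the induction in
Lemma~\ref{L:sum} is an explicit form of that compatibility.
The sum in that lemma is an alternating analogue of the classical Siegel
series (see \cite{Kit}), and we claim no novelty for its value, a product
of Gindikin--Karpelevich type.
Section~\ref{S:matrices} uses the classical description of a maximal
isotropic subspace by a subspace carrying an alternating form
(cf.~\cite[Chapter~III]{Che}).
What we add is the observation that the rank~$r$ locus is governed by
the Hua measure of size $n-r$ and parameter~$r$, and the deduction of
the matrix model from the isotropic one.
\end{remark}

\section{Congruence classes and measures}

\subsection{Notation}

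Throughout, $q$ ranges over the powers $p,p^2,\ldots$, and a bar denotes
the image in $V/pV$.
The bilinear form attached to $Q$ is
$\langle (x,y),(\tilde x,\tilde y) \rangle = x^t \tilde y + \tilde x^t y$.
It is perfect, and it identifies each $Z \in \OGr$ with the dual of the
free module $V/Z$.

Two elements of $\OGr$ are \defi{congruent modulo $q$} if they have the
same image in $V/qV$.
The congruence classes are a basis for the topology of the compact space
$\OGr$.
If $Y$ is a subset of $\OGr$, of $\OGr^2$, or of $\Alt_n(\Z_p)$, let
$N_q(Y)$ be the number of congruence classes modulo $q$ that meet $Y$.

\subsection{The measures}
\label{S:measures}

The \defi{uniform} measure on $\OGr$ gives equal probability to all
classes modulo $q$, for each $q$.

The measures on the rank loci are defined in \cite[\S2]{BKLPR} by a
construction of Serre and Oesterl\'e \cite{Ser,Oes}.
If $\mathcal X$ is a $\Z_p$-scheme of finite type whose generic fiber has
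dimension $\delta$, then $\mathcal X(\Z_p)$ carries a unique finite Borel
measure for which each open and closed subset $Y$ has mass
\begin{equation}
\label{E:measure}
  \lim_{q \to \infty} q^{-\delta} N_q(Y).
\end{equation}
One takes $\mathcal X$ to be the Zariski closure of the locus, restricts
the measure to the locus, and rescales to total mass~$1$.
Here $\delta$ is
\[
  d \colonequals \binom n2 - \binom r2
\]
for matrices of rank $n-r$, and $d+\binom n2$ for pairs with
$\rk(Z \cap W)=r$.
(These dimensions are standard.
They also follow from the counts below, since no other exponent gives a
finite nonzero measure.)
We use \eqref{E:measure} only as a definition: in each case that we
need, $q^{-\delta} N_q(Y)$ will be shown to be eventually constant.

\subsection{Types}

Say that a pair $(Z,W)$ has \defi{type} $(r,G)$ if
$V/(Z+W) \isom \Z_p^r \oplus G$ with $G$ finite.
Say that $A \in \Alt_n(\Z_p)$ has type $(r,G)$ if
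$\coker A \isom \Z_p^r \oplus G$.

\begin{lemma}
\label{L:types}
\hfill
\begin{enumerate}[\upshape (a)]
\item
If $(Z,W)$ has type $(r,G)$, then $\rk(Z \cap W)=r$ and the sequence
$0 \to R \to S \to T \to 0$ is isomorphic to $\sequence_{r,G}$.
\item
The pairs of type $(r,G)$ form an open and closed subset of the compact
set where $\rk(Z \cap W) \ge r$.
The same holds for the matrices of type $(r,G)$ in the set where
$\rk A \le n-r$.
In particular, \eqref{E:measure} applies to them.
\end{enumerate}
\end{lemma}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item
We have $\rk(Z \cap W) = 2n-\rk(Z+W) = r$.
The bilinear form identifies $Z \otimes \Q_p/\Z_p$ with
$\Hom(V/Z,\Q_p/\Z_p)$, and likewise for $W$, so
\[
  S \isom \Hom(V/(Z+W),\Q_p/\Z_p) \isom (\Q_p/\Z_p)^r \oplus G.
\]
The subgroup $R \isom (\Q_p/\Z_p)^r$ can only be the first summand.
\item
Take $q>\#G$.
A finitely generated $\Z_p$-module $C$ of rank at least $r$ is isomorphic
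to $\Z_p^r \oplus G$ if and only if $C/qC \isom (\Z/q\Z)^r \oplus G$.
For $C=V/(Z+W)$ or $C=\coker A$, the last condition depends only on the
pair or the matrix modulo $q$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Graphs}

For $B \in \Alt_n(\Q_p)$, put
\[
  L_B \colonequals \{x \in \Z_p^n : Bx \in \Z_p^n\},
  \qquad
  Z_B \colonequals \{(x,Bx) : x \in L_B\}.
\]

\begin{lemma}
\label{L:graphs}
\hfill
\begin{enumerate}[\upshape (a)]
\item
The map $B \mapsto Z_B$ is a bijection onto the set of $Z \in \OGr$
containing no nonzero vector $(0,y)$.
The integral $B$ correspond to the $Z$ for which $\Zbar$ contains no
nonzero vector $(0,y)$.
\item
Let $M \in \Alt_n(\Z_p)$.
Then $Z_B$ and $Z_{B+M}$ are congruent modulo $q$ if and only if
$x^t M \tilde x \in q\Z_p$ for all $x,\tilde x \in L_B$.
For integral $B$, this means $M \equiv 0 \pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\hfill
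\begin{enumerate}[\upshape (a)]
\item
The condition on $Z$ says that $Z \otimes \Q_p$ is the graph of a matrix
$B$, and $Q$ vanishes on a graph exactly when the matrix is alternating.
The matrix is integral exactly when the first projection
$Z \to \Z_p^n$ is an isomorphism, which can be tested modulo~$p$.
\item
Since $Z/qZ$ is its own orthogonal complement in $V/qV$, two elements
$Z,Z' \in \OGr$ are congruent modulo $q$ if and only if
$\langle Z,Z' \rangle \subseteq q\Z_p$.
Now $L_{B+M}=L_B$, and
$\langle (x,Bx),(\tilde x,(B+M)\tilde x) \rangle = x^t M \tilde x$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Fixing one submodule}

From here on, let $W \colonequals \Z_p^n \times 0$, and let
$\Omega(r,G)$ be the set of $Z \in \OGr$ such that $(Z,W)$ has type
$(r,G)$.

\begin{lemma}
\label{L:fix W}
We have $N_q(\OGr) = \kappa_n q^{\binom n2}$ with $\kappa_n>0$
independent of $q$.
The pairs of type $(r,G)$ meet exactly
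$N_q(\OGr) \, N_q(\Omega(r,G))$ classes modulo $q$.
\end{lemma}

\begin{proof}
We first recall the usual argument that the isometries of $V$ act
transitively on $\OGr$ (cf.~\cite[Proposition~4.2]{BKLPR}).
Given a basis $(w_i)$ of an element of $\OGr$, choose $v_i \in V$ with
$\langle v_i,w_j \rangle = \delta_{ij}$, and replace $v_i$ by
$v_i - Q(v_i)w_i - \sum_{j>i} \langle v_i,v_j \rangle w_j$.
In the basis $(w_i,v_i)$, the form $Q$ is again $x^t y$.

By Lemma~\ref{L:graphs}, the class of $W$ modulo $q$ consists of the
$Z_A$ with $A \in q\Alt_n(\Z_p)$, and its class modulo $p$ splits into
$(q/p)^{\binom n2}$ classes modulo $q$.
Transitivity gives the first claim.
For $A \in q\Alt_n(\Z_p)$, the isometry $(x,y) \mapsto (x,y-Ax)$ is
trivial modulo $q$ and takes $Z_A$ to $W$.
So every pair whose second member is congruent to $W$ is congruent to a
pair of the same type whose second member equals $W$.
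Transitivity now gives the second claim.
\end{proof}

\section{Alternating pairings on \texorpdfstring{$\Z_p^m$}{a free module}}
\label{S:pairings}

Let $\calB_m \colonequals \Alt_m(\Q_p)/\Alt_m(\Z_p)$, viewed as the group
of alternating bilinear pairings $\Z_p^m \times \Z_p^m \to \Q_p/\Z_p$.
For $b \in \calB_m$, let $L_b \subseteq \Z_p^m$ be its radical, and let
$G_b \colonequals \Z_p^m/L_b$.
Then $b$ makes $G_b$ a symplectic $p$-group.

In any nonzero symplectic $p$-group, an element of maximal order $p^e$
pairs to $p^{-e}$ with some other element, and the two span an orthogonal
direct summand $(\Z/p^e\Z)^2$.
By induction, the underlying group determines the pairing up to
isomorphism.
Hence, for symplectic $G$, the $b$ with $G_b \isom G$ are the pullbacks
of one fixed pairing under the surjections $\Z_p^m \to G$.
Two surjections give the same $b$ exactly when they differ by an element
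of $\Sp(G)$, so
\begin{equation}
\label{E:pairings}
  \#\{b \in \calB_m : G_b \isom G\} = \frac{\#\Surj(\Z_p^m,G)}{\#\Sp(G)}.
\end{equation}

The next lemma supplies the normalizing constants.

\begin{lemma}
\label{L:sum}
For $m,r \ge 0$, we have
$\sum_{b \in \calB_m} (\#G_b)^{1-m-r} = c_{m,r}^{-1}$.
\end{lemma}

\begin{proof}
Both sides are $1$ for $m \le 1$.
We pass from $m \ge 1$ to $m+1$.
To give an alternating pairing $b'$ on $\Z_p^m \oplus \Z_p v$ is to give
its restriction $b \in \calB_m$ and the character
$\chi \colonequals b'(\cdot,v) \colon \Z_p^m \to \Q_p/\Z_p$.
Let $\tau$ be the order of $\chi|_{L_b}$.
We claim that
\[
  \#G_{b'} = \tau^2 \, \#G_b.
\]
The image of $\Z_p^m$ in $G_{b'}$ is $H = \Z_p^m/(L_b \cap \ker\chi)$.
It has order $\tau \, \#G_b$, and
$H \cap H^\perp = L_b/(L_b \cap \ker\chi)$ has order $\tau$.
The group $H^\perp$ is dual to $G_{b'}/H$, so it is cyclic.
An alternating pairing vanishes on a cyclic group, so
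$H^\perp \subseteq H^{\perp\perp} = H$.
Thus $\#H^\perp=\tau$, and the claim follows from
$\#G_{b'} = \#H \cdot \#H^\perp$.

For $e \ge 1$, the module $L_b \isom \Z_p^m$ has $(1-p^{-m})p^{em}$
characters of order $p^e$.
Each character of $L_b$ has $\#G_b$ extensions to $\Z_p^m$.
The sum of $(\#G_{b'})^{-m-r}$ over the $b'$ extending $b$ is therefore
\[
  (\#G_b)^{1-m-r}
  \Bigl( 1 + (1-p^{-m}) \sum_{e \ge 1} p^{em-2e(m+r)} \Bigr)
  = (\#G_b)^{1-m-r} \, \frac{1-p^{-2r-2m}}{1-p^{-2r-m}}.
\]
The last fraction is $c_{m,r}/c_{m+1,r}$.
Sum over $b$.
\end{proof}

\section{Counting maximal isotropic submodules}
\label{S:isotropic}

\subsection{The count}

Fix $0 \le r \le n$, and put $m \colonequals n-r$, so that
$d = \binom m2 + mr$.
Let $\Gr_{r,n}(\F_p)$ be the set of $r$-dimensional subspaces of
$\F_p^n$, and put
$\gamma_{n,r} \colonequals p^{-mr} \, \#\Gr_{r,n}(\F_p)$.

\begin{proposition}
\label{P:count}
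Let $G$ be a finite abelian $p$-group.
For all sufficiently large $q$,
\[
  N_q(\Omega(r,G))
  = \gamma_{n,r} \, q^d \, (\#G)^{1-n} \cdot
    \#\{b \in \calB_m : G_b \isom G\}.
\]
\end{proposition}

The idea is to cut $\Omega(r,G)$ into cells, one for each
$r$-dimensional subspace of $\Wbar$ and each $b$, so that every cell is
parametrized by a coset of a lattice of rank $d$.

\begin{proof}
\emph{Step 1: Coordinates.}
The module $Z \cap W$ is a direct summand of $W$, so its rank is the
dimension of its image $\overline{Z \cap W} \subseteq \Wbar$.
The isometries $(x,y) \mapsto (gx,(g^t)^{-1}y)$ with $g \in \GL_n(\Z_p)$
preserve $W$ and permute the $r$-dimensional subspaces of $\Wbar$
transitively.
So the locus $\rk(Z \cap W)=r$ in $\OGr$ is a disjoint union of
$\#\Gr_{r,n}(\F_p)$ translates of
\[
  U \colonequals \{Z \in \OGr : \overline{Z \cap W} = K\},
\]
where $K$ is any one such subspace.

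For this proof only, interchange the coordinates $x_i$ and $y_i$ for
$i \le m$; this does not change $Q$.
Write $x=(x',x'')$ and $y=(y',y'')$ according to
$\Z_p^n = \Z_p^m \times \Z_p^r$.
Then $W$ is given by $x'=0$, $y''=0$.
Take $K$ to be given by $x'=0$, $y=0$.

\smallskip
\emph{Step 2: $U$ consists of the $Z_B$ with}
\begin{equation}
\label{E:block}
  B = \begin{pmatrix} B_0 & X \\ -X^t & 0 \end{pmatrix},
  \qquad B_0 \in \Alt_m(\Q_p), \quad X \in M_{m \times r}(p\Z_p).
\end{equation}
Let $Z \in U$.
The projection $x'' \colon Z \cap W \to \Z_p^r$ is an isomorphism,
because it is one modulo $p$.
If $(0,y) \in Z$, then orthogonality to $Z \cap W$ forces $y''=0$.
Then $(0,y)$ lies in $Z \cap W$ and has $x''=0$, so it is zero.
By Lemma~\ref{L:graphs}(a), $Z=Z_B$ for some $B$.
For each $x \in 0 \times \Z_p^r$, the module $Z \cap W$ has an element
with first component $x$.
That element is $(x,Bx)$, and it reduces into $K$, so
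$Bx \in p\Z_p^m \times 0$.
This is \eqref{E:block}.
Conversely, \eqref{E:block} gives
$Z_B \cap W = \{(x,Bx) : x \in 0 \times \Z_p^r\}$, whose reduction is $K$.

\smallskip
\emph{Step 3: The type.}
For $b \in \calB_m$, let the \defi{cell} $U_b$ be the set of
$Z_B \in U$ such that $B_0$ represents $b$.
For these $B$ we have $L_B = L_b \times \Z_p^r$.
The surjection
\[
  V \to \Z_p^m \times \Z_p^r, \qquad (x,y) \mapsto (x',\, y''+X^t x')
\]
has kernel $W$ and maps $Z_B$ onto $L_b \times 0$.
So $(Z_B,W)$ has type $(r,G_b)$.

\smallskip
\emph{Step 4: The size of a cell.}
Suppose that $G_b \isom G$ and $q>\#G$.
Choose a basis $u_1,\ldots,u_m$ of $\Z_p^m$ and powers $a_i$ of $p$ such
that the $a_i u_i$ are a basis of $L_b$.
Append a basis $u_{m+1},\ldots,u_n$ of $\Z_p^r$, with $a_i=1$ for $i>m$.
Then $(a_i u_i)_{i \le n}$ is a basis of $L_B$, and $\prod_i a_i = \#G$.

The matrices $B$ giving $U_b$ form a coset of the lattice $\Lambda$ of
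integral matrices of the shape \eqref{E:block}.
The $d$ coordinates $M_{ij} \colonequals u_i^t M u_j$ with $i<j$ and
$i \le m$ identify $\Lambda$ with
$\Z_p^{\binom m2} \times (p\Z_p)^{mr}$.
By Lemma~\ref{L:graphs}(b), $Z_B$ and $Z_{B+M}$ are congruent modulo $q$
if and only if each $M_{ij}$ is divisible by $q/(a_i a_j)$.
Every index $i \le m$ occurs in $n-1$ of these coordinates, so
\[
  N_q(U_b) = p^{-mr} \prod_{i<j,\ i \le m} \frac{q}{a_i a_j}
  = p^{-mr} q^d \, (\#G)^{1-n}.
\]

Lemma~\ref{L:graphs}(b) also shows that $U_b$ is a continuous image of
$\Lambda$, hence compact.
The cells with $G_b \isom G$ and their translates from Step~1 thus
partition $\Omega(r,G)$ into finitely many compact sets.
For large $q$, no class modulo $q$ meets two of them, so we may add their
counts.
\end{proof}

\subsection{The distribution in a given rank}

\begin{proof}[Proof of Theorem~\ref{T:T}]
\hfill
\begin{enumerate}[\upshape (a)]
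\item
By Lemmas \ref{L:types} and~\ref{L:fix W} and
Proposition~\ref{P:count}, the pairs in the rank~$r$ locus with
$T \isom G$ form a measurable set, whose mass \eqref{E:measure} is
\[
  \kappa_n \gamma_{n,r}
  \sum_{b \in \calB_m,\ G_b \isom G} (\#G_b)^{1-m-r}.
\]
There are countably many $G$, so by Lemma~\ref{L:sum} the whole locus has
mass $\kappa_n \gamma_{n,r}/c_{m,r}$.
Divide, and use \eqref{E:pairings}.
\item
Put $w(G) \colonequals (\#G)^{1-r}/\#\Sp(G)$ and
$\sigma_m(G) \colonequals \#\Surj(\Z_p^m,G)/(\#G)^m$.
Part~(a) reads
\begin{equation}
\label{E:T}
  \Tdist_{2n,r}(G) = c_{m,r} \, \sigma_m(G) \, w(G).
\end{equation}
Now $\sigma_m(G)$ is the probability that $m$ random elements generate
$G$, so it increases to $1$ with $m$.
Also $c_{m,r} \to \prod_{j \ge 1 \text{ odd}} (1-p^{-2r-j}) = c_r$.
Hence $\Tdist_{2n,r}(G) \to \Ddist_r(G)$.
By monotone convergence,
\[
  \sum_G w(G) = \lim_{m \to \infty} \sum_G \sigma_m(G) w(G)
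  = \lim_{m \to \infty} c_{m,r}^{-1} = c_r^{-1},
\]
where $G$ runs over symplectic $p$-groups.
So $\Ddist_r$ has total mass $1$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
For $n>r$, equation \eqref{E:T} gives
$\Tdist_{2n,r} \le (c_{m,r}/c_r) \Ddist_r$.
The total variation distance between $\Tdist_{2n,r}$ and $\Ddist_r$ is
therefore at most $c_{m,r}/c_r - 1 = O(p^{-n-r})$.
\end{remark}

\subsection{The distribution of the exact sequence}

\begin{proof}[Proof of Theorem~\ref{T:Q}]
By Lemma~\ref{L:types}, the pairs giving $\sequence_{r,G}$ form a compact
set, and these countably many sets cover $\OGr^2$.
So $\Qdist_{2n}$ is well-defined and discrete.
A compact set is the decreasing intersection, over $q$, of the unions of
the classes modulo $q$ that meet it.
Lemma~\ref{L:fix W} therefore gives
\[
  \Qdist_{2n}(\sequence_{r,G})
  = \lim_{q \to \infty} \frac{N_q(\Omega(r,G))}{N_q(\OGr)}
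  = \frac{\gamma_{n,r}}{\kappa_n c_{n-r,r}} \, \Tdist_{2n,r}(G)
    \lim_{q \to \infty} q^{-\binom r2},
\]
the second equality coming from Proposition~\ref{P:count},
\eqref{E:pairings}, and Theorem~\ref{T:T}(a).
This is $0$ for $r \ge 2$.
The ranks $0$ and $1$ are equally likely, because
\[
  \frac{\gamma_{n,1}}{c_{n-1,1}}
  = \frac{1-p^{-n}}{1-p^{-1}}
    \prod_{j=1}^{n-2} \frac{1-p^{-2-2j}}{1-p^{-2-j}}
  = \prod_{j=1}^{n-1} \frac{1-p^{-2j}}{1-p^{-j}}
  = \frac{\gamma_{n,0}}{c_{n,0}}.
\]
Thus $\Qdist_{2n}(\sequence_{r,G}) = \frac12 \Tdist_{2n,r}(G)$ for
$r \in \{0,1\}$, and Theorem~\ref{T:T}(b) gives the limit.
\end{proof}

\section{Counting alternating matrices}
\label{S:matrices}

For even $h \ge 0$, let $\alpha_h$ be the probability that a uniformly
random alternating form on $\F_p^h$ is nondegenerate.
For $h \ge 2$, the first basis vector lies outside the radical with
probability $1-p^{1-h}$.
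In that case it spans a nondegenerate plane with another basis vector,
and given the rows of these two vectors, the form on the orthogonal
complement of the plane is uniform.
This gives the well-known formula (cf.~\cite[Lemma~3.6]{BKLPR})
\[
  \alpha_h = \prod_{i=1}^{h/2} (1-p^{1-2i}).
\]
In particular, $\alpha_h \to c_0 > 0$ as $h \to \infty$.
Put $\alpha_h \colonequals 0$ for $h<0$.

\begin{proposition}
\label{P:matrices}
Suppose that $m=n-r$ is even.
Matrices of type $(r,G)$ exist only if $G$ is symplectic.
In that case they meet exactly $\alpha_h \, N_q(\Omega(r,G))$ classes
modulo $q$, where $h$ is the even integer $m-\dim_{\F_p} G/pG$.
\end{proposition}

\begin{proof}
Recall that $W = \Z_p^n \times 0$.
For $A \in \Alt_n(\Z_p)$, the second projection induces
$V/(Z_A+W) \isom \coker A$, so $A$ has the same type as $(Z_A,W)$.
The first claim now follows from Proposition~\ref{P:count}.
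Call $Z$ \defi{transverse} if $\Zbar$ contains no nonzero vector $(0,y)$;
this depends only on $Z$ modulo $p$.
By Lemma~\ref{L:graphs}, we must show that among the classes modulo $q$
meeting $\Omega(r,G)$, the proportion of transverse ones is $\alpha_h$.

Let $Z \in \Omega(r,G)$, and let $P \subseteq \F_p^n$ be the image of
$\Zbar$ under the second projection.
Then $\F_p^n/P \isom V/(Z+W+pV)$, so $\dim P = h$.
Define a form on $P$ by
\[
  \beta_Z(y,\tilde y) \colonequals x^t \tilde y = -\tilde x^t y
  \qquad\text{for } (x,y),(\tilde x,\tilde y) \in \Zbar.
\]
The two expressions show that it is independent of the choices of $x$ and
$\tilde x$, and it is alternating because $Q$ vanishes on $Z$.
Its radical is the set of $\tilde y$ with
$(0,\tilde y) \in \Zbar^\perp = \Zbar$.
So $Z$ is transverse if and only if $\beta_Z$ is nondegenerate.

Let $M \in \Alt_n(\Z_p)$ act on $V$ by the isometry
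$(x,y) \mapsto (x+My,y)$.
This fixes $W$, so we get an action of the finite group $\Alt_n(\Z/q\Z)$
on the classes meeting $\Omega(r,G)$.
The element $M$ leaves $P$ unchanged and adds the form
$(My)^t \tilde y$ to $\beta_Z$.
Every alternating form on $P$ extends to $\F_p^n$, so for uniformly
random $M$ the resulting form on $P$ is uniform.
Hence the proportion of transverse classes in each orbit is $\alpha_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Lemma~\ref{L:types}(b), Propositions \ref{P:count}
and~\ref{P:matrices}, and \eqref{E:pairings}, the distribution
$\Adist_{n,r}$ is obtained by normalizing the weights
\[
  \alpha_{m-\dim G/pG} \; \sigma_m(G) \, w(G)
\]
on symplectic $p$-groups, with $\sigma_m$ and $w$ as in \eqref{E:T}.
These weights are at most $w(G)$, and they tend to $c_0 w(G)$ as
$m \to \infty$ through even integers.
Since $\sum_G w(G) = c_r^{-1}$, dominated convergence shows that their
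sum tends to $c_0/c_r$.
Therefore $\Adist_{n,r}(G) \to c_r w(G) = \Ddist_r(G)$.
\end{proof}

\end{document}
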